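# The Dynkin index of a principal $\mathfrak{sl}_2$ by averaging a sawtooth function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev proved that a principal $\mathfrak{sl}_2$-subalgebra of a simple Lie algebra $\mathfrak g$ has Dynkin index $\frac16\,r\,h^*(\mathfrak g^\vee)\dim\mathfrak g$. His proofs quote the "strange formula" of Freudenthal and de Vries, which is equivalent to the theorem. We give a direct and uniform proof that uses only basic properties of root systems. It consists of completing a square and taking an average. The strange formula follows as a corollary.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a simple Lie algebra over an algebraically closed field of characteristic zero. Fix a Cartan subalgebra $\mathfrak t$, with root system $\Delta$, Weyl group $W$ and root lattice $Q$, and fix a set of positive roots. Let $n$ be the rank and $N$ the number of positive roots, so that
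$$\dim\mathfrak g=n+2N.$$

Normalise the invariant form $(\ ,\ )_{\mathfrak g}$ so that long roots have squared length $2$. The *Dynkin index* of a simple subalgebra $\mathfrak s\subset\mathfrak g$ is defined by
$$(x,y)_{\mathfrak g}=\operatorname{ind}(\mathfrak s\hookrightarrow\mathfrak g)\,(x,y)_{\mathfrak s}\qquad(x,y\in\mathfrak s).$$

The form makes $E=Q\otimes_{\mathbb Z}\mathbb R$ a Euclidean space. Put
$$\alpha^\vee=\frac{2\alpha}{|\alpha|^2},\qquad \rho=\frac12\sum_{\alpha>0}\alpha,\qquad \rho^\vee=\frac12\sum_{\alpha>0}\alpha^\vee .$$
Let $\theta$ be the highest root and $\theta_s$ the dominant short root, with $\theta_s=\theta$ if all roots have the same length. Put $r=|\theta|^2/|\theta_s|^2$.

The dual Coxeter number of $\mathfrak g$ is $h^*(\mathfrak g)=1+(\rho,\theta^\vee)$. The Langlands dual $\mathfrak g^\vee$ has root system $\Delta^\vee$, whose highest root is $\theta_s^\vee$. Therefore
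$$h^*(\mathfrak g^\vee)=1+(\rho^\vee,\theta_s).$$

**Theorem** (Panyushev [P1, Theorem 3.2]). *If $\mathfrak s$ is a principal $\mathfrak{sl}_2$-subalgebra of $\mathfrak g$, then*
$$\operatorname{ind}(\mathfrak s\hookrightarrow\mathfrak g)=\frac{\dim\mathfrak g}{6}\,h^*(\mathfrak g^\vee)\,r .$$

### Previous proofs

Dynkin [D] introduced the index and computed it for all $\mathfrak{sl}_2$-subalgebras of the exceptional algebras. Using the classification, one can check the theorem type by type.

The uniform proof in [P1] passes through indices of representations and the sum of the squared heights of the roots. A shorter route appears in [P2, Theorem 3.2], where the index is identified with $2|\rho^\vee|^2$. Both papers evaluate $|\rho^\vee|^2$ by applying to $\mathfrak g^\vee$ the strange formula
$$|\rho|^2=\frac{h^*(\mathfrak g)\dim\mathfrak g}{12}. \tag{SF}$$
Since the index is $2|\rho^\vee|^2$, the theorem for $\mathfrak g$ is a restatement of (SF) for $\mathfrak g^\vee$. All the difficulty therefore lies in that citation.

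Freudenthal and de Vries [FdV, 47.11] derived (SF) from Weyl's character formula. Other proofs use modular forms [KP] or Dirac operators [K2, KMP]. There are also proofs by Fegan and Steer [FS] and an elementary one by Burns [B].

### What is new

The contribution of this note is the proof. We write down a quadratic expression in sawtooth functions of the coroots and show that it is constant almost everywhere on the torus $E/Q$. Its value involves $|\rho^\vee|^2$. Its mean can be read off at once, because the sawtooth functions are orthogonal. Equating the two gives the theorem.

The proof uses no lemma of [P1] or [P2], and it does not use (SF). It needs no character or denominator formula, Casimir operator, structure constants or case analysis. Beyond the definitions above, it uses only the following standard facts. See [H, §§9–10] for (a)–(c) and [K1, §5] for (d).

- **(a)** $(\beta,\alpha^\vee)\in\mathbb Z$ for all roots $\alpha,\beta$, and two distinct positive roots are linearly independent.
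- **(b)** $W$ acts irreducibly on $E$, and every $W$-orbit in $E$ contains a dominant vector.
- **(c)** $(\rho^\vee,\alpha)=1$ for every simple root $\alpha$.
- **(d)** Up to conjugacy, a principal $\mathfrak{sl}_2$ has a standard basis $e,h,f$ with $h\in\mathfrak t$ and $\alpha(h)=2$ for every simple root $\alpha$.

## 2. Proof of the theorem

Identify $\mathfrak t$ with $\mathfrak t^*$ by the form. By (c) and (d), $h=2\rho^\vee$. The normalised form of $\mathfrak{sl}_2$ is the trace form on $2\times2$ matrices, so $(h,h)_{\mathfrak s}=2$. Hence the index equals $2|\rho^\vee|^2$. Writing $c=r\,h^*(\mathfrak g^\vee)$, we must prove
$$|\rho^\vee|^2=\frac{c\,(n+2N)}{12}. \tag{1}$$

### Step 1. The constant $c$

We first prove the well-known identities
$$\sum_{\alpha>0}(x,\alpha^\vee)\,\alpha^\vee=c\,x\quad(x\in E),\qquad\qquad \sum_{\alpha>0}|\alpha^\vee|^2=c\,n. \tag{2}$$
The first sum defines a symmetric operator on $E$ that commutes with $W$. By (b) it is a scalar $\lambda$.

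If $\alpha>0$ and $\alpha\ne\theta_s$, then $(\theta_s,\alpha^\vee)$ is a non-negative integer. By Cauchy–Schwarz it is strictly less than $2|\theta_s|/|\alpha|\le2$, so it is $0$ or $1$. For $\alpha=\theta_s$ it is $2$. Thus
$$\lambda|\theta_s|^2=\sum_{\alpha>0}(\theta_s,\alpha^\vee)^2=2+\sum_{\alpha>0}(\theta_s,\alpha^\vee)=2h^*(\mathfrak g^\vee).$$
Since $|\theta_s|^2=2/r$, we get $\lambda=c$. Taking the trace gives the second identity.

### Step 2. A constant function

Let $\psi$ be the sawtooth function: it has period $1$, $\psi(0)=0$, and $\psi(t)=t-\frac12$ for $0<t<1$. It is odd. For $\alpha\in\Delta$ and $x\in E$, put
$$u_\alpha(x)=\psi\big((x,\alpha^\vee)\big),\qquad 
F(x)=\Big|\sum_{\alpha>0}u_\alpha(x)\,\alpha^\vee\Big|^2-c\sum_{\alpha>0}u_\alpha(x)^2 .$$
By (a), each $u_\alpha$ is $Q$-periodic, and hence so is $F$. Since $u_{-\alpha}=-u_\alpha$, each sum in $F$ is half the corresponding sum over all of $\Delta$. Hence $F$ is also $W$-invariant.

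We claim that
$$F(x)=|\rho^\vee|^2-\frac{cN}{4}\qquad\text{whenever no }(x,\alpha^\vee)\text{ is an integer.} \tag{3}$$

The condition on $x$ is preserved by $Q$ and $W$. Replace $x$ by a shortest vector in $x+Q$. Then $|x-\alpha|^2\ge|x|^2$, that is, $(x,\alpha^\vee)\le1$, for every $\alpha\in\Delta$. This set of inequalities is $W$-invariant, so by (b) we may also assume that $x$ is dominant.

Now $0<(x,\alpha^\vee)<1$ for all $\alpha>0$, so $u_\alpha(x)=(x,\alpha^\vee)-\frac12$. By (2),
$$F(x)=|cx-\rho^\vee|^2-c\Big(c|x|^2-2(x,\rho^\vee)+\frac N4\Big)=|\rho^\vee|^2-\frac{cN}4 .$$
This proves (3).

### Step 3. Its mean

Let $\langle\,\cdot\,\rangle$ denote the mean over the torus $E/Q$. For positive roots $\alpha\neq\beta$ we have
$$\langle u_\alpha^2\rangle=\frac1{12},\qquad \langle u_\alpha u_\beta\rangle=0 . \tag{4}$$
To see this, let $g$ be a bounded measurable function on $E/Q$ and let $v\in E$. By translation invariance and Fubini's theorem, $g$ has the same mean as $x\mapsto\int_0^1g(x+tv)\,dt$.

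- For $g=u_\alpha^2$, choose $v$ with $(v,\alpha^\vee)=1$. The integral is $\int_0^1(t-\frac12)^2\,dt=\frac1{12}$.
- For $g=u_\alpha u_\beta$, use (a) to choose $v$ with $(v,\alpha^\vee)=1$ and $(v,\beta^\vee)=0$. The integral is $u_\beta(x)\int_0^1(t-\frac12)\,dt=0$.

The points excluded in (3) form a set of measure zero. Expanding the square in the definition of $F$ and using (3), (4) and (2), we obtain
$$|\rho^\vee|^2-\frac{cN}4=\langle F\rangle=\frac1{12}\sum_{\alpha>0}|\alpha^\vee|^2-\frac{cN}{12}=\frac{c\,(n-N)}{12}.$$
This is (1), and the theorem is proved. $\blacksquare$

## 3. Consequences and comments

The two main ingredients of the original proof, namely (SF) and [P1, Proposition 3.1], now follow.

**Corollary.** *Formula* (SF) *holds, and*
$$\sum_{\alpha>0}\operatorname{ht}(\alpha)^2=\frac{\dim\mathfrak g}{12}\,h^*(\mathfrak g)\,h^*(\mathfrak g^\vee)\,r .$$

*Proof.* Steps 1–3 hold for any scaling of the inner product, provided we take $c=2h^*(\mathfrak g^\vee)/|\theta_s|^2$. Apply them to the root system $\Delta^\vee\subset E$. Its dominant short root is $\theta^\vee$, of squared length $2$, so its constant is $h^*(\mathfrak g)$. Then (1) becomes (SF), and (2) gives $\sum_{\alpha>0}(x,\alpha)^2=h^*(\mathfrak g)|x|^2$. Put $x=\rho^\vee$, note that $(\rho^\vee,\alpha)=\operatorname{ht}(\alpha)$ by (c), and use (1) for $\Delta$. $\blacksquare$

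**Why $\dim\mathfrak g/12$ appears.** The map $x\mapsto\big((x,\alpha^\vee)\big)_{\alpha>0}$ embeds $E$ as an $n$-dimensional subspace $V\subset\mathbb R^N$. By (2), $-F(x)/c$ is the squared distance from the vector $u(x)=(u_\alpha(x))_{\alpha>0}$ to $V$.

For random $x$, the coordinates of $u(x)$ have mean $0$ and variance $\frac1{12}$, and they are uncorrelated. So the mean squared distance is $\frac1{12}\operatorname{codim}V=\frac{N-n}{12}$. Step 2 says that this distance almost surely equals the distance from $(\frac12,\dots,\frac12)$ to $V$. Pythagoras' theorem for that point reads
$$\frac{|\rho^\vee|^2}{c}=\frac N4-\frac{N-n}{12}=\frac{\dim\mathfrak g}{12}.$$

**Comparison with the earlier route.** The shortest complete uniform proof previously known to me shares the reduction to (1) and the normalisation in Step 1. It then obtains (SF) in three stages:

1. Prove Weyl's denominator formula $\sum_{w\in W}\det(w)\,e^{w\rho}=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$.
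2. Prove that the polynomial $\prod_{\alpha>0}(\alpha,x)$ is harmonic.
3. Expand the product to degree $N+2$, apply the Laplacian, and compare the terms of degree $N$.

Steps 2 and 3 above replace all three stages, including the proof of the denominator formula. Their only computations are one expansion of a square and the integrals of $t-\frac12$ and $(t-\frac12)^2$. Step 3 never needs the angle between two roots, or whether their sum is a root. It uses only that they are not proportional. I have not been able to consult the texts of [B] and [FS], so I make no line-by-line comparison with them.

**Related ideas.** The shortest-vector argument in Step 2 is the usual reduction to the fundamental alcove. Sums of periodic quadratic functions of the roots are also familiar, as is their expression on an alcove through a squared distance to a multiple of $\rho$. They occur in Kac's "very strange formula" (see [KP] and the introduction of [KMP]). They also occur in the theory of theta blocks of Gritsenko, Skoruppa and Zagier [GSZ], where the relevant quantity is the minimum $(N-n)/24$ of half the sum of the squared sawtooth functions (see also [W]).

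The step that is new, as far as I know, is to combine this sum with $|\sum u_\alpha\alpha^\vee|^2$ so as to obtain a constant, and then to evaluate that constant by orthogonality.

## References

[B] J. M. Burns, *An elementary proof of the "strange formula" of Freudenthal and de Vries*, Quart. J. Math. 51 (2000), 295–297.

[D] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.

[FS] H. D. Fegan and B. Steer, *On the "strange formula" of Freudenthal and de Vries*, Math. Proc. Cambridge Philos. Soc. 105 (1989), 249–252.

[FdV] H. Freudenthal and H. de Vries, *Linear Lie Groups*, Academic Press, 1969.

[GSZ] V. Gritsenko, N.-P. Skoruppa and D. Zagier, *Theta blocks*, J. Eur. Math. Soc., doi:10.4171/jems/1471; arXiv:1907.00188.

[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[KMP] V. G. Kac, P. Möseneder Frajria and P. Papi, *Dirac operators and the very strange formula for Lie superalgebras*, arXiv:1305.5043.

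[KP] V. G. Kac and D. H. Peterson, *Infinite-dimensional Lie algebras, theta functions and modular forms*, Adv. Math. 53 (1984), 125–264.

[K1] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959), 973–1032.

[K2] B. Kostant, *A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups*, Duke Math. J. 100 (1999), 447–501.

[P1] D. I. Panyushev, *On the Dynkin index of a principal $\mathfrak{sl}_2$-subalgebra*, Adv. Math. 221 (2009), 1115–1121; arXiv:0903.0398.

[P2] D. I. Panyushev, *The Dynkin index and $\mathfrak{sl}_2$-subalgebras of simple Lie algebras*, J. Algebra 430 (2015), 15–25; arXiv:1311.3170.

[W] H. Wang, *There are no extremal eutactic stars other than root systems*, arXiv:2302.00184.
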